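\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\odd}{\operatorname{odd}}

\begin{document}

\title[Exact valuations and non-vanishing]{Exact valuations and non-vanishing of the coefficients of $\prod_{n=0}^{\infty}\left(1-x^{p^{n}}\right)^{t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_m(n)$ be the $n$-th coefficient of $\prod_{i\geq 0}(1-x^{2^i})^m$. Gawron, Miska and Ulas conjectured that $t_m(n)$ never vanishes when $m\geq 4$. This was known for $O(\log X)$ exponents $m\leq X$; we prove it for $\gg X/\log X$ of them. The result follows from a complete classification: for $m\geq 2$, the numbers $t_m(n)$ and $\binom{n+m-1}{n}$ have the same $2$-adic valuation for all $n$ if and only if the binary expansion of $m-1$ ends with its unique longest block of ones.

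The underlying theorem, an analogue of Kummer's theorem on carries, holds for every prime $p$. For $p\geq 5$ it gives the exact $p$-adic valuation of every value of the $p$-ary partition function. We also show that $\nu_2(t_m(n))$ is not $2$-regular for a set of exponents of positive lower density. This answers a question of Gawron, Miska and Ulas, and the proof refutes one of their conjectures and one of Shen.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $\nu_p$ be the $p$-adic valuation, and let $\N=\{0,1,\ldots\}$. For a $p$-adic integer $t$ we write
\begin{equation*}
F_{p,t}(x)=\prod_{i=0}^{\infty}\left(1-x^{p^i}\right)^t=\sum_{n=0}^{\infty}f_{p,t}(n)x^n\in\Z_p[[x]].
\end{equation*}
Two classical families occur here. For $m\in\N_+$ the sequence $t_m(n)=f_{2,m}(n)$ is the $m$-fold convolution of the Prouhet-Thue-Morse sequence. The number $A_{p,m}(n)=f_{p,-m}(n)$ counts partitions of $n$ into powers of $p$ with $m$ colors available for each part.

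Gawron, Miska and Ulas \cite[Theorem 3.3]{GMU} proved that
\begin{equation}\label{kummer2}
\nu_2(t_m(n))=\nu_2\binom{n+m-1}{n}\qquad\text{for all }n\in\N
\end{equation}
when $m$ is a power of $2$. They found all the zeros of $t_3$ and conjectured that $t_m$ has none for $m\geq 4$ \cite[Conjecture 3.15]{GMU}. This is a binary counterpart of Lehmer's problem on the coefficients of $\prod(1-x^n)^{24}$. Shen and Wang \cite{SW} proved the conjecture for $m=5,9$. Shen \cite{Shen} proved it for $m=6$ and obtained (\ref{kummer2}) for $m=3\cdot 2^k$, $k\geq 2$. As far as we know, no other exponent has been settled.

For partitions, Churchhouse \cite{Chu} determined $\nu_2(A_{2,1}(n))$. In odd bases many congruences are known, among them those of Andrews \cite{And}, R{\o}dseth and Sellers \cite{RS}, Andrews, Fraenkel and Sellers \cite{AFS}, and \.{Z}mija \cite{Zm}. Ulas and \.{Z}mija \cite{UZ} computed $\nu_p(A_{p,m}(n))$ for special $m$, for which it is bounded. We know of no earlier formula for the unbounded sequence $\nu_p(A_{p,1}(n))$ with $p$ odd.

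Both problems are instances of one question. If $\mu=t/(p-1)$, then $F_{p,t}\equiv(1-x)^{-\mu}$ modulo $p^{\nu_p(t)+1}$ (compare \cite{GMU,UZ}). By Kummer's theorem in its $p$-adic form \cite[Theorem 2.5]{FGM}, the valuation of the coefficient $\binom{n+\mu-1}{n}$ of $(1-x)^{-\mu}$ is the number of carries in the addition of $n$ and $\mu-1$ in base $p$. When do the coefficients of the two series have the same valuations, however large these are?

In Section \ref{S2} we give a sufficient condition on the digits of $\mu$, valid for every $p$ (Theorem \ref{main}).

Section \ref{S3} deals with $t_m(n)$. Here the condition is also necessary, so we obtain all $m$ satisfying (\ref{kummer2}) (Theorem \ref{class}). The idea that blocks of ones govern the answer is due to Shen: the introduction of \cite{Shen} announces a conjectural criterion of this kind for even $m$. We have not compared its exact wording with ours. The classification proves the non-vanishing conjecture for $\gg X/\log X$ exponents up to $X$ (Corollary \ref{count}). The conjecture for all $m$ remains open. We then show that for $m=65$, and for a positive proportion of all $m$, the sequence $\nu_2(t_m(n))$ is not $2$-regular (Theorem \ref{irreg}). This answers \cite[Question 5.1]{GMU}. The same theorem refutes \cite[Conjecture 5.2]{GMU} and the conjecture of \cite{Shen} that the odd parts of $t_m(n)$ are automatic modulo powers of $2$ for every $m$.

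In Section \ref{S4} we compute $\nu_p(A_{p,m}(n))$ for $1\leq m\leq p-3$ (Corollary \ref{pary}). For every base coprime to $6$ we also prove a single congruence which contains those of \cite{AFS} and \cite{RS} (Theorem \ref{gary}). Section \ref{S5} lists what remains open.

\section{The $p$-adic valuation of the coefficients of $F_{p,t}(x)$}\label{S2}

In this section $p$ and $t\in\Z_p\setminus\{0\}$ are fixed. We write $F=F_{p,t}$ and $\nu=\nu_p$, and put
\begin{equation*}
k=\nu(t),\qquad \mu=\frac{t}{p-1},\qquad y=\frac{x}{1-x}.
\end{equation*}
Note that $\Z_p[[x]]=\Z_p[[y]]$. We use $(a)_j=a(a+1)\cdots(a+j-1)$ and $a^{\underline{j}}=a(a-1)\cdots(a-j+1)$. For $a\in\Z_p$ let $\lceil a/p^\ell\rceil=(a+s)/p^\ell$, where $0\leq s<p^\ell$ and $p^\ell\mid a+s$. If $\mu-1=\sum d_ip^i$ is the expansion in base $p$, then
\begin{equation}\label{muell}
\mu_\ell:=\lceil\mu/p^\ell\rceil=1+\sum_{i\geq\ell}d_ip^{i-\ell}.
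\end{equation}
These are the iterates of Dwork's map \cite{Dw}.

For $0\leq r<p$ let $\Lambda_r(\sum c_nx^n)=\sum c_{pn+r}x^n$. For $a\in\Z_p$ we define a linear operator $\cL_{a,r}$ on $\Z_p[[y]]$ by
\begin{equation}\label{defL}
\Lambda_r\left((1-x)^{-a}h(y)\right)=(1-x)^{-a'}(\cL_{a,r}h)(y),\qquad a'=\left\lceil\frac{a+r}{p}\right\rceil .
\end{equation}
Following such operators on modules defined by valuation bounds is a classical method, familiar from the work of Watson, Atkin and Dwork. Here the module will change with the digits of $n$.

Given $n=\sum n_\ell p^\ell\in\N$, written in base $p$, we put $e_0=\mu$, $H_0=1$ and
\begin{equation*}
e_{\ell+1}=\left\lceil\frac{e_\ell+n_\ell}{p}\right\rceil,\qquad H_{\ell+1}=\cL_{e_\ell-p\mu,\,n_\ell}H_\ell,\qquad K_\ell=\sum_{i<\ell}\nu\left((e_i)_{n_i}\right).
\end{equation*}

\begin{lem}\label{rec}
The following statements hold.
\begin{enumerate}
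\item $\Lambda_{n_{\ell-1}}\cdots\Lambda_{n_0}F=(1-x)^{\mu-e_\ell}H_\ell(y)F$.
\item If $n<p^\ell$, then $f_{p,t}(n)=H_\ell(0)$ and $\nu\binom{n+\mu-1}{n}=K_\ell$.
\item $e_\ell=\mu_\ell+c_\ell$, where $c_\ell\in\{0,1\}$ is the carry into position $\ell$ in the addition of $n$ and $\mu-1$. If $0\leq s\leq p-2$ and $p\mid e_\ell+s$, then $e_\ell+s=p\mu_{\ell+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F(x)=(1-x)^tF(x^p)$ and $\mu+t=p\mu$, the right side of (1) equals $(1-x)^{-(e_\ell-p\mu)}H_\ell(y)F(x^p)$. Applying $\Lambda_{n_\ell}$ and using (\ref{defL}), we get (1) by induction. Its constant term gives the first equality in (2).

The multiples of $p$ among the factors of $(e+r)_{pu}$ have product $p^u(e')_u$, where $e'=\lceil(e+r)/p\rceil$. Those among the factors of $(pu+r)!$ have product $p^uu!$. Hence
\begin{equation*}
\nu\left(\frac{(e)_{pu+r}}{(pu+r)!}\right)=\nu((e)_r)+\nu\left(\frac{(e')_u}{u!}\right),
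\end{equation*}
and iteration gives the second equality in (2).

We have $c_0=0$ and $c_{\ell+1}=\lfloor(d_\ell+n_\ell+c_\ell)/p\rfloor$, so $e_\ell=\mu_\ell+c_\ell$ follows from (\ref{muell}) by induction. Finally,
$$e_\ell+s=p(\mu_{\ell+1}-1)+(1+d_\ell+c_\ell+s),$$
and the last bracket lies between $1$ and $2p-1$.
\end{proof}

Next we estimate the matrix of $\cL_{a,r}$.

\begin{lem}\label{matrix}
Write $\cL_{a,r}y^j=\sum_i\cL_{ij}y^i$ and $j'=\lceil(j-r)/p\rceil$. Then $\cL_{00}=(a)_r/r!$ and $\cL_{ij}=0$ for $i<j'$. For $i\geq j'$ we have
\begin{equation*}
\nu(\cL_{ij})\geq\sum_{s=j}^{r+pj'-1}\nu(a+s)+\sum_{s=j'}^{i-1}\left(1+\nu(a'+s)\right).
\end{equation*}
\end{lem}

\begin{proof}
First let $j=0$. Both $a'$ and $\cL_{i0}$ are continuous functions of $a$, so we may assume that $a\in\N_+$. Then
\begin{equation*}
[x^{pu+r}](1-x)^{-a}=\frac{(a)_r}{r!}\prod_{s=r+1}^{r+a-1}\left(1+\frac{pu}{s}\right).
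\end{equation*}
The factors with $s=p,2p,\ldots,(a'-1)p$ have product $(a')_u/u!$. The product of the others is a polynomial in $pu$ over $\Z_p$. It therefore equals $\sum_i\gamma_ip^iu^{\underline{i}}$ with $\gamma_i\in\Z_p$ and $\gamma_0=1$. On the other hand,
\begin{equation*}
[x^u]\,y^i(1-x)^{-a'}=\frac{(a')_u}{u!}\cdot\frac{u^{\underline{i}}}{(a')_i}.
\end{equation*}
Thus $\cL_{i0}=\gamma_ip^i(a')_i(a)_r/r!$, which is the assertion for $j=0$.

For arbitrary $j$ put $r'=r+pj'-j\in\{0,\ldots,p-1\}$. We have $\Lambda_r(x^jG)=x^{j'}\Lambda_{r'}G$ for every series $G$, and $\lceil(a+j+r')/p\rceil=a'+j'$. Taking $G=(1-x)^{-a-j}$, we obtain
\begin{equation*}
\cL_{a,r}y^j=y^{j'}\cL_{a+j,r'}1.
\end{equation*}
It remains to apply the case $j=0$.
\end{proof}

For $e\in\Z_p$ we put $\omega(e)=1+\min\{k,\nu(e)\}$ and
\begin{equation*}
\cM_e=\Big\{\sum_{j\geq0}h_jy^j:\ \nu(h_j)\geq\omega(e)+\omega(e+1)+\ldots+\omega(e+j-1)\text{ for all }j\geq 0\Big\}.
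\end{equation*}
The truncation at $k$ is the essential point: it makes $\omega$ invariant under translation by $\mu$. We call a pair $(e,r)$ \emph{good} if either $r=0$, or
\begin{equation*}
\nu(e)\leq k\qquad\text{and}\qquad\nu((e-p\mu)_r)=\nu((e)_r).
\end{equation*}

\begin{lem}\label{step}
Let $(e,r)$ be good. Put $a=e-p\mu$, $e'=\lceil(e+r)/p\rceil$ and $\kappa=\nu((e)_r)$. Then $p^{-\kappa}\cL_{a,r}$ maps $\cM_e$ into $\cM_{e'}$ and preserves the property that the constant term is a unit.

In particular, if $(e_i,n_i)$ is good for all $i<\ell$, then $p^{-K_\ell}H_\ell$ lies in $\cM_{e_\ell}$ and its constant term is a unit.
\end{lem}

\begin{proof}
At most one of $e,\ldots,e+r-1$ is divisible by $p$. If $\nu(e+s)>k+1$, then $\nu(a+s)=k+1$. So goodness implies $\kappa\leq k+1$. Also $a'=e'-\mu$, whence $1+\nu(a'+s)\geq\omega(e'+s)$ for every $s$.

Let $h\in\cM_e$ and $i\geq j'$. Put $\lambda_s=\omega(e+s)$ for $s<j$ and $\lambda_s=\nu(a+s)$ for $s\geq j$. In both cases
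\begin{equation}\label{lambda}
\lambda_s\geq\min\{k+1,\nu(e+s)\}.
\end{equation}
Lemma \ref{matrix} gives
\begin{equation*}
\nu(h_j\cL_{ij})\geq\sum_{s=0}^{r-1}\lambda_s+\sum_{s=r}^{r+pj'-1}\lambda_s+\sum_{s=j'}^{i-1}\omega(e'+s).
\end{equation*}
By (\ref{lambda}), the first sum is at least $\kappa$. In the second sum, $e+s$ takes each of the values $p(e'+u)$ with $0\leq u<j'$, and the corresponding $\lambda_s$ is at least $\omega(e'+u)$. Therefore
$$\nu(h_j\cL_{ij})\geq\kappa+\sum_{s<i}\omega(e'+s).$$
This proves the inclusion.

The constant term of $\cL_{a,r}h$ is $\sum_{j\leq r}h_j\cL_{0j}$. If $1\leq j\leq r$, then $\lambda_0=1+\nu(e)$, so (\ref{lambda}) is strict for $s=0$ and $\nu(h_j\cL_{0j})>\kappa$. The remaining term $h_0(a)_r/r!$ has valuation $\kappa$ when $h_0$ is a unit. The last assertion follows by induction on $\ell$.
\end{proof}

We can now prove the general theorem.

\begin{thm}\label{main}
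Let $t\in\Z_p\setminus\{0\}$, $k=\nu_p(t)$ and $\mu=t/(p-1)$. Suppose that
\begin{equation}\label{cond}
\lceil\mu/p^\ell\rceil\not\equiv 0,\ -1,\ \mu\pmod{p^{k+1}}\qquad\text{for all }\ell\geq1.
\end{equation}
Then for every $n\in\N$ we have $f_{p,t}(n)\neq0$ and
\begin{equation*}
\nu_p(f_{p,t}(n))=\nu_p\binom{n+\mu-1}{n}.
\end{equation*}
\end{thm}

\begin{proof}
By Lemmas \ref{rec} and \ref{step}, it suffices to show that every pair $(e_\ell,n_\ell)$ is good. We have $e_0=\mu$ and $e_\ell\in\{\mu_\ell,\mu_\ell+1\}$, so $\nu(e_\ell)\leq k$.

Suppose that $p\mid e_\ell+s$ with $0\leq s<n_\ell$. Then $e_\ell+s=p\mu_{\ell+1}$ and $e_\ell-p\mu+s=p(\mu_{\ell+1}-\mu)$. The numbers $\mu_{\ell+1}$ and $\mu_{\ell+1}-\mu$ are congruent modulo $p^k$, and by (\ref{cond}) neither is divisible by $p^{k+1}$. Hence their valuations are equal. All other factors of $(e_\ell)_{n_\ell}$ and $(e_\ell-p\mu)_{n_\ell}$ are units.
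\end{proof}

\section{The sequence $(f_{2,t}(n))_{n\in\N}$ with $t\in\N_+$}\label{S3}

In this section $p=2$ and $t=\mu=m\in\N_+$, so that $1\leq e_\ell\leq m$. The series $P_\ell=(1-x)^{m-e_\ell}H_\ell(y)$ satisfy
\begin{equation}\label{Prec}
P_0=1,\qquad P_{\ell+1}=\Lambda_{n_\ell}\left((1-x)^mP_\ell\right).
\end{equation}
By induction, $P_\ell\in\Z[x]$ and $\deg P_\ell\leq m-e_\ell$. Hence $H_\ell$ is a polynomial in $y$ of degree at most $m-e_\ell$.

\subsection{The exponents for which $\nu_2(t_m(n))$ counts carries}

By a block of ones we mean a maximal run of digits equal to $1$.

\begin{thm}\label{class}
Let $m\geq2$ and $k=\nu_2(m)$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\nu_2(t_m(n))=\nu_2\binom{n+m-1}{n}$ for all $n\in\N$;
\item[(b)] $\nu_2(\lceil m/2^\ell\rceil)<k$ for all $\ell\geq1$;
\item[(c)] the binary expansion of $m-1$ ends with a block of ones which is longer than each of its other blocks of ones.
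\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{muell}), $\nu(\mu_\ell)$ is the number of consecutive ones at the start of $d_\ell,d_{\ell+1},\ldots$. Thus (b) and (c) are equivalent.

Assume (b). Then $\mu_\ell\not\equiv0,m\pmod{2^{k+1}}$ for $\ell\geq 1$. Moreover, $\mu_\ell\equiv-1\pmod{2^{k+1}}$ would give $2^k\mid\mu_{\ell+1}$. So (\ref{cond}) holds, and Theorem \ref{main} gives (a).

Now assume that (b) fails. We will find $\ell\geq 1$ and digits $n_0,\ldots,n_{\ell-1}$ such that the pairs $(e_i,n_i)$ are good for $i<\ell$ and
\begin{equation}\label{target}
2^{k+1}\mid e_\ell,\qquad 2^{k+2}\mid h_1,\qquad\text{where }\ 2^{-K_\ell}H_\ell=h_0+h_1y+\ldots.
\end{equation}
This contradicts (a). Indeed, take $n=\sum_{i<\ell}n_i2^i+2^\ell$. Then
\begin{equation*}
t_m(n)=2^{K_\ell}\left((e_\ell-2m)h_0+h_1\right),\qquad\nu\binom{n+m-1}{n}=K_\ell+\nu(e_\ell).
\end{equation*}
Here $h_0$ is odd, and exactly one of $e_\ell$ and $e_\ell-2m$ is divisible by $2^{k+2}$. So the two valuations differ.

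In both cases below we write $a=e_{\ell-1}-2m$, $r=n_{\ell-1}$ and $2^{-K_{\ell-1}}H_{\ell-1}=\sum g_jy^j$. Comparison of the coefficients of $1$ and $x$ in (\ref{defL}) gives
\begin{equation*}
\cL_{1j}=[x^{r+2-j}](1-x)^{-a-j}-a'[x^{r-j}](1-x)^{-a-j}.
\end{equation*}

\emph{The case of odd $m$.} Take $\ell=\nu(m-1)$ and $n_0=\ldots=n_{\ell-1}=0$. Then $e_\ell=\mu_\ell$ is even, $a$ is odd, and
\begin{equation*}
h_1=\frac{a^2-1}{2}g_0+(a+1)g_1+g_2.
\end{equation*}
Lemma \ref{step} gives $2^j\mid g_j$, so $4\mid h_1$, as required.

\emph{The case of even $m$.} Let $\ell+1$ be the least positive index with $\nu(\mu_{\ell+1})\geq k$. Then $\ell\geq1$, because $\mu_1=m/2$. By minimality, $\mu_\ell$ is odd.

If $\mu_{\ell-1}$ is even, take $n_0=\ldots=n_{\ell-2}=0$, so that $c_{\ell-1}=0$. Otherwise $\ell\geq2$, and we take $n_0=\ldots=n_{\ell-2}=1$; then $c_{\ell-1}=1$, because $d_0=1$. In either case $e_{\ell-1}=2\mu_\ell$. With $n_{\ell-1}=1$ we get
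$$e_\ell=\mu_\ell+1=2\mu_{\ell+1}\equiv0\pmod{2^{k+1}}.$$
For $i<\ell$ the number $e_i$ is odd or equal to $2\mu_{i+1}$. Hence $\nu(e_i)\leq k$, and $(e_i,n_i)$ is good.

In the last step $\kappa=1$, $a\equiv2\pmod4$ and $\nu(a')=\nu(e_\ell-m)=k$. We find
\begin{equation*}
2h_1=\frac{aa'(a-2)}{3}g_0+aa'g_1+2a'g_2+g_3.
\end{equation*}
As $e_{\ell-1}+2=2e_\ell$, Lemma \ref{step} gives $\nu(g_1)\geq2$, $\nu(g_2)\geq3$ and $\nu(g_3)\geq k+4$. Each summand is therefore divisible by $2^{k+3}$, and (\ref{target}) follows.
\end{proof}

The exponents $2\leq m\leq100$ satisfying these conditions are
\begin{equation*}
2,4,8,12,16,20,24,32,36,40,44,48,56,64,68,72,76,80,84,88,96.
\end{equation*}

For an integer $u\neq0$ let $\odd(u)=u/2^{\nu_2(u)}$. The next result was proved in \cite{Shen} for $m=2^k$ and $m=3\cdot2^k$.

\begin{cor}
If $m$ satisfies the conditions of Theorem \ref{class}, then the sequence $(\odd(t_m(n))\bmod2^s)_{n\in\N}$ is $2$-automatic for every $s\geq1$.
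\end{cor}

\begin{proof}
Consider $e_\ell$ together with the class of $2^{-K_\ell}H_\ell$ modulo $2^s\cM_{e_\ell}$. This pair takes finitely many values, since $\deg H_\ell<m$. By Lemma \ref{step}, it and the digit $n_\ell$ determine the next pair. Once all digits have been read, the constant term is $\odd(t_m(n))\bmod 2^s$.
\end{proof}

\subsection{Non-vanishing of $t_m(n)$}

\begin{cor}\label{count}
If $m$ satisfies the conditions of Theorem \ref{class}, then $t_m(n)\neq0$ for all $n\in\N$. For $N\geq5$, the number of such $m\leq2^N$ lies between $2^N/(16N)$ and $2^{N+1}/(N+1)$.
\end{cor}

\begin{proof}
The first statement follows from (a). For the second, regard $m-1$ as a binary word of length $N$.

Choose $k$ with $2N\leq2^k<4N$. There are $2^{N-k-1}$ words ending with $01^k$. The proportion of them containing another occurrence of $1^k$ is at most $N2^{-k}\leq1/2$. This gives the lower bound.

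There are $\binom{N}{j}$ words with $j$ zeros. Each is described by the lengths of $j+1$ possibly empty runs of ones. By symmetry, the last run is strictly the longest for a proportion at most $1/(j+1)$ of them. Finally, $\sum_j\binom{N}{j}/(j+1)<2^{N+1}/(N+1)$.
\end{proof}

For the remaining exponents we have the following weaker statement.

\begin{prop}\label{sparse}
Let $Q\geq m$ be a power of $2$. For every $q\in\N_+$, the equation $t_m(n)=0$ has at most $(Q-1)^q$ solutions $n<Q^q$.
\end{prop}

\begin{proof}
The polynomials in (\ref{Prec}) are non-zero. Indeed, if $P_{\ell+1}=0$, then $(1-x)^mP_\ell$ is even or odd. Then $(1+x)^m\mid P_\ell$, and so $P_\ell=0$.

By Lemma \ref{rec}, the generating function of $t_m$ on any class modulo $Q^q$, $q\geq 0$, is thus a non-zero multiple of $PF$, where $P\in\Z[x]$ is primitive of degree less than $m$. We have
$$PF\equiv\frac{P(1-x)^{Q-m}}{1-x^Q}\pmod2,$$
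and the numerator is non-zero modulo $2$ and has degree less than $Q$. Hence each class modulo $Q^q$ contains a class modulo $Q^{q+1}$ without zeros of $t_m$. The result follows by induction.
\end{proof}

\subsection{Exponents for which $\nu_2(t_m(n))$ is not $2$-regular}

We now use the variable $z=1+2y=(1+x)/(1-x)$. Let $U_n$ be the Chebyshev polynomials given by $U_{-1}=0$, $U_0=1$ and $U_{n+1}=2zU_n-U_{n-1}$, and put $V_n=U_n-U_{n-1}$. The polynomial $U_n$ has the parity of $n$, and
\begin{equation}\label{cheb}
[z^i]U_n=\pm2^i\binom{(n+i)/2}{i}\qquad\text{for }i\equiv n\pmod2.
\end{equation}

\begin{lem}\label{chebL}
For $0\leq j\leq n$ we have
$$\cL_{-2n-1,0}\,z^j=V_{n-j}(z),\qquad \cL_{-2n-2,1}\,z^j=-2U_{n-j}(z).$$
\end{lem}

\begin{proof}
Since $z=(1-x^2)/(1-x)^2$, we have $\cL_{a,r}z^j=\cL_{a+2j,r}1$. It therefore suffices to compute $W_n=(1-x)^{-n}\Lambda_r((1-x)^{2n+1+r})$. The identity
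$$(1-x)^4=2(1+x^2)(1-x)^2-(1-x^2)^2$$
gives $W_{n+1}=2zW_n-W_{n-1}$. The pair $(W_{-1},W_0)$ equals $(1,1)$ for $r=0$ and $(0,-2)$ for $r=1$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{family}
m\equiv65\pmod{128}\quad\text{and}\quad2^N<m<2^N+2^{N-3}\ \text{ for some }N\in\N.
\end{equation}
These $m$ form a set of positive lower density, whose least element is $65$. Put
\begin{equation*}
M=\frac{m-1}{2}\equiv32\pmod{64},\qquad u_s=t_m\left(2^N(2^s-1)\right).
\end{equation*}

\begin{lem}\label{binary}
We have $u_{2s}=2^{7s}(v_s+\varepsilon_s)$, where $v_s,\varepsilon_s\in\Z_2$ and $\varepsilon_s\to0$ in $\Z_2$. Moreover,
\begin{equation*}
v_s\equiv s+1\pmod2,\qquad v_{s+2}=2Av_{s+1}+Bv_s
\end{equation*}
for some units $A,B\in\Z_2$.
\end{lem}

\begin{proof}
Read from the right, the digits of $2^N(2^s-1)$ are $N$ zeros followed by $s$ ones. Hence $e_{N-3},e_{N-2},e_{N-1}$ are $9,5,3$, and $e_N=\ldots=e_{N+s}=2$. By Lemma \ref{chebL}, the three steps leading from $H_{N-3}$ to $H_N$ send $z^j$ to
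\begin{equation*}
V_{2M-4-j},\qquad V_{2M-2-j},\qquad V_{2M-1-j},
\end{equation*}
respectively. Each later step is the operator $T\colon z^j\mapsto-2U_{2M-1-j}$ on polynomials of degree less than $2M$. The number $u_s$ is the value of $T^sH_N$ at $z=1$.

\emph{The polynomial $H_N$.} Pairs $(e,0)$ are good, so Lemma \ref{step} gives $H_{N-3}\in\Z_2[2y]=\Z_2[z]$. Since $V_n\in\Z[2z]$, we get $H_{N-2}\in\Z_2[2z]$. From (\ref{cheb}) and $32\mid M$ we find
\begin{equation*}
V_{2M-2}\equiv\pm1\pm2z,\qquad V_{2M-1}\equiv\pm1\pmod{32}.
\end{equation*}
Consequently,
\begin{align*}
H_{N-1}&\in\Z_2V_{2M-2}+2\Z_2[2z]\subset\Z_2+2z\Z_2+8\Z_2[z],\\
H_N&\in\Z_2V_{2M-1}+2\Z_2V_{2M-2}+8\Z_2[2z]\subset\Z_2+4z\Z_2+32\Z_2[z].
\end{align*}
As $u_0=1$, the coefficient of $z^0$ in $H_N$ is odd.

\emph{The matrix of $T$.} By (\ref{cheb}), $T_{ij}=[z^i]Tz^j$ vanishes for even $i-j$. For odd $i-j$ we have
\begin{equation*}
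T_{ij}=\pm2^{i+1}\binom{M+(i-j-1)/2}{i}.
\end{equation*}
Let $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(0,\frac52,4,\frac92)$. For $i\geq4$ let $\alpha_i=5$ if $i$ is even and $\alpha_i=\frac{11}{2}$ if $i$ is odd. Put $S_{ij}=2^{\alpha_j-\alpha_i-7/2}T_{ij}$; the exponent is an integer when $i-j$ is odd. For $0\leq i,j\leq3$ the valuations are
\begin{equation*}
(\nu(T_{ij}))=\begin{pmatrix}\infty&1&\infty&1\\7&\infty&2&\infty\\\infty&7&\infty&3\\8&\infty&9&\infty\end{pmatrix},\qquad
(\nu(S_{ij}))=\begin{pmatrix}\infty&0&\infty&2\\1&\infty&0&\infty\\\infty&2&\infty&0\\0&\infty&5&\infty\end{pmatrix}.
\end{equation*}
All other entries of $S$ are even integers. This follows from $\nu(T_{ij})\geq i+1$, except for three entries, where we use $\nu(T_{41})=8$, $\nu(T_{50})=10$ and $\nu(T_{70})=11$. So modulo $2$ the matrix $S$ permutes the first four coordinates cyclically and annihilates the others.

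Split $S$ into blocks of sizes $4$ and $2M-4$. The off-diagonal blocks are even, so modulo $4$ the characteristic polynomial of $S$ is the product of those of the diagonal blocks. All three are polynomials in $X^2$. That of the first block is congruent to $X^4+2X^2\pm1$ modulo $4$. That of the second is congruent to $X^{2M-4}$ modulo $2$. Hensel's lemma now gives
\begin{equation*}
\det(XI-S)=\chi_0(X^2)\chi_1(X^2),\qquad\chi_0(Y)=Y^2-2AY-B,
\end{equation*}
where $A,B$ are units and $\chi_1$ is monic with $\chi_1(Y)\equiv Y^{M-2}\pmod2$.

\emph{Conclusion.} Let $D=\operatorname{diag}(2^{\lfloor\alpha_i\rfloor})$. The matrix $S^2$ links only indices of equal parity, so $T^2=2^7DS^2D^{-1}$. By the description of $H_N$, the vector $\xi=D^{-1}H_N$ is integral, $\xi_0$ is odd and $\xi_2$ is even. Thus
\begin{equation}\label{parity}
2^{-7s}u_{2s}=\sum_i2^{\lfloor\alpha_i\rfloor}(S^{2s}\xi)_i\equiv(S^{2s}\xi)_0\equiv s+1\pmod2.
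\end{equation}
Since $\chi_0$ and $\chi_1$ are coprime modulo $2$, we have $\Z_2^{2M}=\ker\chi_0(S^2)\oplus\ker\chi_1(S^2)$. Let $v_s$ and $\varepsilon_s$ be the contributions of the two components of $\xi$ to the sum in (\ref{parity}). Then $v_s$ satisfies the stated recurrence. Also $\varepsilon_s\to0$, because $S^{2M-4}$ is divisible by $2$ on the second summand. Finally, $v_{s+2}\equiv v_s\pmod2$, so (\ref{parity}) for large $s$ gives $v_s\equiv s+1\pmod2$ for all $s$.
\end{proof}

\begin{rem}
The splitting of $T$ according to parity corresponds to the reversal symmetry observed in \cite{SW}. Diagonal rescalings of the transition matrix, in a different basis, are used in \cite{Shen}.
\end{rem}

\begin{thm}\label{irreg}
Let $m$ satisfy {\rm(\ref{family})}. Then neither of the sequences
$$(\nu_2(t_m(n))\bmod2)_{n\in\N},\qquad(\odd(t_m(n))\bmod4)_{n\in\N}$$
is $2$-automatic, whatever values are assigned at possible zeros of $t_m$. In particular, $(\nu_2(t_m(n)))_{n\in\N}$ is not $2$-regular. Moreover, $\nu_2(u_{4s+2})>\nu_2(u_{4s+4})$ for infinitely many $s$.
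\end{thm}

\begin{proof}
Put $\varphi(s)=v_{2s+1}/(2B^s)\in\Z_2$, and let $\Delta$ be the forward difference. The recurrence of Lemma \ref{binary} gives
\begin{equation*}
\Delta\varphi(s)=\frac{Av_{2s+2}}{B^{s+1}},\qquad\Delta^2\varphi(s)=\frac{4A^2}{B}\varphi(s+1).
\end{equation*}
Thus $\Delta\varphi(s)$ is odd and $\nu(\Delta^i\varphi(s))\geq2\lfloor i/2\rfloor>\nu(i)$ for $i\geq2$. For $d\geq1$, Newton's formula reads
\begin{equation*}
\varphi(s+d)-\varphi(s)=d\sum_{i=1}^{d}\binom{d-1}{i-1}\frac{\Delta^i\varphi(s)}{i},
\end{equation*}
and the sum is odd. Hence $\varphi$ permutes the residues modulo each power of $2$. We also have
\begin{equation}\label{ufinal}
u_{4s+2}=2^{14s+8}B^s(\varphi(s)+\delta_s),\qquad\text{where }\delta_s\to0.
\end{equation}

Fix $d\geq1$ and an integer $R>\nu(d)$. For each $c\in\{1,2,3\}$ there are arbitrarily large $s$ with
\begin{equation*}
\varphi(s)\equiv2^Rc\pmod{2^{R+2}},\qquad s\equiv0\pmod{\odd(d)}.
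\end{equation*}
All these $s$, for the three values of $c$ together, are congruent modulo $2^R$ and hence modulo $2d$. When $s$ is large, (\ref{ufinal}) gives
$$\nu(u_{4s+2})=14s+8+R+\nu(c).$$
For odd $c$ it also gives $\odd(u_{4s+2})\equiv cB^s\pmod4$. Comparing $c=1$ with $c=2$, we see that $d$ is not an eventual period of $\nu(u_{4s+2})\bmod2$. Comparing $c=1$ with $c=3$, we see that it is not an eventual period of $\odd(u_{4s+2})\bmod4$.

The output of a finite automaton on the words $1^{4s+2}0^N$ is eventually periodic in $s$. As $d$ was arbitrary, neither sequence is automatic. A $2$-regular sequence of integers is $2$-automatic modulo every integer \cite[Corollary 2.4]{AS}, so the sequence of valuations is not $2$-regular.

Finally, $\nu(u_{4s+4})=14s+14$ by (\ref{parity}). Taking $R\geq7$ above proves the last assertion.
\end{proof}

\begin{rem}
Conjecture 5.2 of \cite{GMU} predicts that for each $k\geq2$ and $0\leq j<2^k$, the number $\nu_2(t_{2^k+1}(2^kn+j))$ is a strictly increasing function of $\nu_2(n+1)$. This holds for $k=2,3$ by \cite{SW}. Theorem \ref{irreg} with $m=65$ and $N=6$ shows that it fails for $k=6$.
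\end{rem}

\section{The sequence $(f_{p,t}(n))_{n\in\N}$ with $t\in\Z_{<0}$}\label{S4}

We first apply Theorem \ref{main} to colored $p$-ary partitions.

\begin{cor}\label{pary}
Let $p\geq5$ be a prime and $1\leq m\leq p-3$. For every $n\in\N$, the valuation $\nu_p(A_{p,m}(n))$ equals the number of carries when $n$ is added in base $p$ to
$$(m-1)+mp+mp^2+\ldots.$$
In particular, the $p$-ary partition function satisfies
\begin{equation*}
\nu_p(A_{p,1}(n))=\nu_p\binom{1/(p-1)}{n}.
\end{equation*}
\end{cor}

\begin{proof}
For $t=-m$ we have $k=0$ and $\mu=m+mp+mp^2+\ldots$. So $\mu_\ell\equiv m+1\pmod p$ for $\ell\geq1$, and (\ref{cond}) holds. It remains to use Kummer's theorem and the identity $\binom{n+\mu-1}{n}=(-1)^n\binom{-\mu}{n}$.
\end{proof}

With one color, the operators of Section \ref{S2} act on polynomials by summation, as in the nested sums of Sun and Zhang \cite{SZ}. This lets us treat composite bases and find the leading digit as well. Let $A_g(n)$ be the number of partitions of $n$ into powers of $g$.

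\begin{thm}\label{gary}
Let $g\geq5$ be coprime to $6$, and let $n=\sum n_ig^i$ in base $g$. Put $c_1=0$ and $c_{i+1}=\lfloor(n_i+c_i+1)/g\rfloor$ for $i\geq1$, and let $C=\sum_{i\geq 1}c_i$. Then $g^C\mid A_g(n)$ and
\begin{equation*}
A_g(n)\equiv\prod_{i\geq1}\binom{n_i+c_i+1}{n_i}\pmod{g^{C+1}}.
\end{equation*}
\end{thm}

\begin{proof}
Let $G=\sum A_g(n)x^n$, so that $G(x)=G(x^g)/(1-x)$, and define $\Lambda_r$ in base $g$. Let $\mathcal{R}$ be the ring of rationals with denominator coprime to $g$. We claim that for $\ell\geq1$ there is $Q_\ell\in\mathcal{R}[X]$ such that
\begin{equation}\label{claim}
\Lambda_{n_{\ell-1}}\cdots\Lambda_{n_0}G=g^{c_1+\ldots+c_\ell}\,G\sum_{u\geq0}(u+1)^{c_\ell}Q_\ell(gu)x^u.
\end{equation}
For $\ell=1$ we take $Q_1=1$.

Assume (\ref{claim}), and put $c=c_\ell\in\{0,1\}$ and $r=n_\ell$. Applying $\Lambda_r$ replaces the $u$-th coefficient of the last series by the sum of its coefficients up to the index $w=gu+r$. Write $Q_\ell(gv)=\sum_jq_jg^jv^{\underline{j}}$ with $q_j\in\mathcal{R}$. Then
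\begin{equation*}
\sum_{v=0}^{w}(v+1)^cQ_\ell(gv)=\binom{w+c+1}{c+1}\sum_jq_j\frac{(c+1)g^j}{j+c+1}w^{\underline{j}}.
\end{equation*}
For $j\geq1$ and every prime $p\geq5$ we have $\nu_p(j+c+1)\leq j-1$. The last sum therefore equals $Q_\ell(0)+gE(w)$ with $E\in\mathcal{R}[X]$.

One of the numbers $r+1,\ldots,r+c+1$ equals $g$ exactly when $c_{\ell+1}=1$. Hence
\begin{equation*}
\binom{gu+r+c+1}{c+1}=(g(u+1))^{c_{\ell+1}}P(gu)\qquad\text{with }P\in\mathcal{R}[X].
\end{equation*}
This proves (\ref{claim}) for $\ell+1$, with $Q_{\ell+1}(X)=P(X)(Q_\ell(0)+gE(X+r))$. In particular,
\begin{equation*}
Q_{\ell+1}(0)\equiv g^{-c_{\ell+1}}\binom{n_\ell+c_\ell+1}{n_\ell}Q_\ell(0)\pmod{g\mathcal{R}}.
\end{equation*}
For large $\ell$, the constant term of (\ref{claim}) reads $A_g(n)=g^CQ_\ell(0)$. Both assertions follow.
\end{proof}

\begin{rem}
Reduction modulo $g$ gives the congruence $A_g(n)\equiv\prod_{i\geq1}(n_i+1)$ of \cite{AFS}. If $n_1=g-1$ and $n_2,\ldots,n_r\in\{g-2,g-1\}$, then $C\geq r$. We thus recover, for these bases, the congruence $g^r\mid A_g(n)$ of \cite{RS}. For prime $g$, Corollary \ref{pary} shows that carries are the only source of divisibility by $g$.
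\end{rem}

\section{Questions and remarks}\label{S5}

By Corollary \ref{count}, formula (\ref{kummer2}) holds only for a set of exponents of density zero. Further progress on the non-vanishing conjecture must therefore use other valuation patterns or other methods.

\begin{ques}
Is $t_m(n)$ non-zero for all $n$ for a positive proportion of exponents $m$?
\end{ques}

For odd $p$ we have shown only that (\ref{cond}) is sufficient. Some restriction is needed in Corollary \ref{pary}: we have $A_3(51)=81$, whereas the corresponding addition has three carries.

\begin{ques}
For odd $p$, which $t\in\Z_p$ satisfy the conclusion of Theorem \ref{main}? Is the sequence $(\nu_3(A_3(n)))_{n\in\N}$ $3$-regular?
\end{ques}

Finally, Theorem \ref{irreg} leaves open how often regularity occurs.

\begin{ques}
Does the set of $m$ for which $(\nu_2(t_m(n)))_{n\in\N}$ is $2$-regular have density zero?
\end{ques}

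\end{document}
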